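\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\rl{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\rd{\mathrm{d}}
\def\cI{\mathcal{I}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\Lone{L^{(1)}}
\def\Lrad{L^{\mathrm{rad}}}
\def\Lcl{L^{\mathrm{cl}}}

\title[Sharp Lieb--Thirring inequalities with spherical symmetry]{Sharp Lieb--Thirring inequalities for spherically symmetric potentials at small exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Lieb--Thirring conjecture for spherically symmetric potentials in dimensions three and four, for all sufficiently small positive exponents and any number of bound states. It follows that in dimension four the spherically symmetric constant is strictly smaller than the unrestricted one. We also show that, from dimension six on, the one-bound-state constant is not optimal at small exponents, even among spherically symmetric potentials.
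\end{abstract}

\maketitle

\section{Background and motivation}

When a variational problem is invariant under a group, two questions come up at once: what is the best symmetric competitor, and can anything do better? This paper answers the first question, and in one dimension also the second, for a range of Lieb--Thirring inequalities.

\smallskip

Let $V \geqslant 0$ be a function on $\rl^d$. Write the negative eigenvalues of $-\Delta - V$, repeated according to multiplicity, as $-\kappa_j(V)^2$ with $\kappa_1 \geqslant \kappa_2 \geqslant \ldots > 0$, and set $\kappa_j = 0$ if there are fewer than $j$ of them. Let $L_{\gamma,d}$ be the best constant in the inequality
\begin{equation}
\sum_j \kappa_j(V)^{2\gamma} \leqslant L_{\gamma,d} \int_{\rl^d} V^{\gamma + d/2} \, \rd x \label{eq:LT}
\end{equation}
of Lieb and Thirring \cite{LT}. It is at least the semiclassical constant $\Lcl_{\gamma,d}$ given by Weyl's law. It is also at least the \emph{one-bound-state constant} $\Lone_{\gamma,d}$, which goes back to Keller \cite{Keller} and is the best constant when only the first term on the left is kept. Lieb and Thirring conjectured that $L_{\gamma,d}$ is the larger of the two. For $3 \leqslant d \leqslant 7$ and small $\gamma$, the larger one is $\Lone_{\gamma,d}$; see \cite[Theorem~3]{FGL}.

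The conjecture holds for $\gamma \geqslant 3/2$ by \cite{LT,AL,LW}; see \cite{Lifting} for recent work on the semiclassical side. On the line, the one-bound-state constant is optimal for $\gamma = 1/2$ by \cite{HLT}, for $\gamma = 1$ by \cite{RS}, and for $1/2 < \gamma < 3/2$ by \cite{OpenAI}. The result closest to ours is that of Frank and Ivanisvili \cite{FI}, who prove that $L_{\gamma,2} = \Lone_{\gamma,2}$ for all small $\gamma > 0$. There are also counterexamples. Glaser, Grosse, and Martin \cite{GGM} found spherically symmetric ones for $\gamma = 0$ and $d \geqslant 7$. By placing two wells far apart, Frank, Gontier, and Lewin \cite[Theorem~2]{FGL} showed that
\begin{equation}
\gamma > \max \left\{ 0, 2 - \tfrac{d}{2} \right\} \quad \Longrightarrow \quad L_{\gamma,d} > \Lone_{\gamma,d}. \label{eq:FGL}
\end{equation}
The survey \cite{Frank} gives a fuller account.

\smallskip

The examples behind \eqref{eq:FGL} are not spherically symmetric, so they do not decide the value of $\Lrad_{\gamma,d}$, the best constant in \eqref{eq:LT} among spherically symmetric potentials. Levitt \cite{Levitt} studied such potentials numerically. At $\gamma = 0$, the argument of \cite{GGM} reduces the problem to Lieb--Thirring inequalities on the line. It yields $\Lrad_{0,d} = \Lone_{0,d}$ for $d = 4$ and, with the constant from \cite{RS}, for $d = 3$. This does not extend to $\gamma > 0$ by continuity. Arbitrarily many concentric wells at widely separated scales give near equality, so the sign of their interaction has to be found, uniformly in their number. We know of no $\gamma > 0$ and $d \geqslant 3$ for which $\Lrad_{\gamma,d} = \Lone_{\gamma,d}$ has been proved.

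\smallskip

Our main result, Theorem~\ref{theorem:main}, gives a $\gamma_0 > 0$ such that
\[
\forall d \in \{ 3, 4 \}: \ \forall \gamma \in (0, \gamma_0]: \quad \Lrad_{\gamma,d} = \Lone_{\gamma,d}.
\]
In Corollary~\ref{corollary:breaking} we deduce that spherical symmetry is broken in dimension four. In Theorem~\ref{theorem:high} we prove that $\Lrad_{\gamma,d} > \Lone_{\gamma,d}$ for small $\gamma > 0$ when $d \geqslant 6$, one dimension earlier than the examples of \cite{GGM}. We do not compute $\gamma_0$, we do not decide the case $d = 5$, and we do not prove the conjecture for potentials on $\rl^3$ without symmetry.

\medskip

\subsection*{Organization of the paper}

In Section~\ref{sec:symmetries}, we use rotations and dilations to pass to operators on the line. In Section~\ref{sec:swave}, we prove the sharp bound for the eigenvalues with spherically symmetric eigenfunctions. In Section~\ref{sec:higher}, we show how to cut out the parts of a potential that bind states of higher angular momentum. Section~\ref{sec:constants} combines the two and treats $d \geqslant 6$.

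\bigskip

\section{Schr\"odinger operators and their symmetries}
\label{sec:symmetries}

Throughout the paper $d \geqslant 3$, $0 < \gamma \leqslant 1/8$, and
\[
\nu \coloneqq \frac{d-2}{2}, \quad q \coloneqq \frac{d}{2}, \quad p \coloneqq q + \gamma, \quad w \coloneqq q \nu, \quad \Lambda \coloneqq \log \frac{1}{\gamma}.
\]
Functions are real valued. The letters $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line. A smallness condition on $\gamma$ never depends on the potential.

\begin{definition}
A potential $V \geqslant 0$ is \emph{admissible} if it is a bounded measurable function of $r = |x|$ with compact support in $\rl^d \setminus \{ 0 \}$. Its \emph{profile} is the function $W(t) \coloneqq e^{2t} V(e^t)$ on $\rl$.
\end{definition}

For $\kappa \geqslant 0$, let $N(V,\kappa)$ be the number of eigenvalues of $-\Delta - V$ below $-\kappa^2$. Let $N_0(V,\kappa)$ be the same number for the restriction to spherically symmetric functions. Both are finite for admissible $V$. We set
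\[
\cS(V) \coloneqq \int_0^\infty N(V,\kappa) \, \rd(\kappa^{2\gamma}), \quad
\cS_0(V) \coloneqq \int_0^\infty N_0(V,\kappa) \, \rd(\kappa^{2\gamma}), \quad
\cI(V) \coloneqq \Lone_{\gamma,d} \int_{\rl^d} V^p \, \rd x.
\]
Thus $\cS(V)$ is the left side of \eqref{eq:LT}, and by the definition of $\Lone_{\gamma,d}$,
\begin{equation}
\kappa_1(V)^{2\gamma} \leqslant \cI(V). \label{eq:Keller}
\end{equation}

We need four standard facts.
\begin{enumerate}
\item Rotations split $-\Delta - V$ into sectors labeled by the angular momentum $\ell \geqslant 0$, and the ground state has $\ell = 0$. If $Y$ is a normalized spherical harmonic of degree $\ell$ and $u = r^{-\nu} f(\log r) Y$, then
\begin{equation}
\int_{\rl^d} \left( |\nabla u|^2 + (\kappa^2 - V) u^2 \right) \rd x = \int_\rl \left( f'^2 + \left( (\ell + \nu)^2 + \kappa^2 e^{2t} - W \right) f^2 \right) \rd t. \label{eq:cylinder}
\end{equation}
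By Sturm's theorem, $N_0(V,0)$ is the number of zeros in $(0,\infty)$ of the spherically symmetric solution of $-\Delta \varphi = V \varphi$ that is regular at the origin.

\item The dilation $V \mapsto \lambda^2 V(\lambda \, \cdot)$ translates the profile and multiplies $\cS$, $\cS_0$, and $\cI$ by $\lambda^{2\gamma}$.

\item Let $S_d$ be the sharp constant in $\| \nabla u \|_2^2 \geqslant S_d \| u \|_{2d/(d-2)}^2$, and let $L_* \coloneqq S_d^{-q}$. The optimizer $u_0 = (1 + r^2)^{-\nu}$ solves $-\Delta u_0 = V_* u_0$, where $V_* = d(d-2)(1 + r^2)^{-2}$ and $L_* \int V_*^q = 1$; see \cite{Aubin,Talenti}. The profile of $V_*$ is $w \cosh^{-2} t$. With $b \coloneqq \int_\rl (w \cosh^{-2} t)^q \, \rd t$, we therefore have
\begin{equation}
L_* \int_{\rl^d} V^p \, \rd x = \frac{1}{b} \int_\rl W^p e^{-2\gamma t} \, \rd t, \label{eq:cost}
\end{equation}
also for $\gamma = 0$. For $d = 3$ and $d = 4$, the values of $b$ are $3\sqrt{3}\pi/16$ and $16/3$. Both exceed $1$.

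\item If $I$ is an interval of length at least $1$ and $\epsilon > 0$, then
\begin{equation}
\forall f \in H^1(I): \quad \sup_I f^2 \leqslant \epsilon \int_I f'^2 + \left( 1 + \epsilon^{-1} \right) \int_I f^2. \label{eq:sup}
\end{equation}
\end{enumerate}

\smallskip

The next lemma is also known (compare \cite[Section~2]{FGL}). It contains all that we use about the size of $\Lone_{\gamma,d}$.

\begin{lemma}\label{lemma:one}
We have $\Lone_{\gamma,d} \leqslant \gamma^\gamma L_*$, and $\Lone_{\gamma,d} \to L_*$ as $\gamma \to 0$.
\end{lemma}

\begin{proof}
Let $\| u \|_2 = 1$ and $\theta \coloneqq q/p$, so that $1 - \theta = \gamma/p \leqslant \gamma$. The inequalities of H\"older, Sobolev, and Young give
\[
\int V u^2 \leqslant \| V \|_p S_d^{-\theta} \| \nabla u \|_2^{2\theta} \leqslant \| \nabla u \|_2^2 + \gamma \left( \| V \|_p S_d^{-\theta} \right)^{p/\gamma}.
\]
Hence $\kappa_1(V)^{2\gamma} \leqslant \gamma^\gamma L_* \int V^p$. For each $\epsilon > 0$, the potential $(1 + \epsilon) V_*$ has a bound state, so $\liminf_{\gamma \to 0} \Lone_{\gamma,d} \geqslant (1 + \epsilon)^{-q} L_*$.
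\end{proof}

\smallskip

The proof of the following lemma is the reduction of Glaser, Grosse, and Martin \cite{GGM}, with the sector $\ell = 0$ recorded separately.

\begin{lemma}\label{lemma:sectors}
If $d \in \{ 3, 4 \}$ and $V$ is admissible, then
\[
\cS(V) \leqslant \frac{1}{3} \cS_0(V) + \frac{2}{3} L_* \int_{\rl^d} V^p \, \rd x.
\]
\end{lemma}

\begin{proof}
Fix $\kappa > 0$, let $U \coloneqq W - \kappa^2 e^{2t}$, and let $-\tau_n^2$, with $\tau_n > 0$, be the negative eigenvalues of $-\partial_t^2 - U$ on $L^2(\rl)$. The sharp inequalities of Read and Schulz \cite[Theorem~1]{RS} and of \cite{GGKM,LT} state, respectively, that
\[
\sum_n \tau_n^2 \leqslant \frac{4}{3\sqrt{3}\pi} \int_\rl U_+^{3/2} \, \rd t \quad \mbox{and} \quad \sum_n \tau_n^3 \leqslant \frac{3}{16} \int_\rl U_+^2 \, \rd t.
\]
Using the first for $d = 3$ and the second for $d = 4$, we get
\[
\sum_n (\tau_n/\nu)^{d-1} \leqslant \frac{1}{b} \int_\rl U_+^q \, \rd t = L_* \int_{\rl^d} (V - \kappa^2)_+^q \, \rd x.
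\]
By \eqref{eq:cylinder}, each $\tau_n \in (\ell + \nu, \ell + 1 + \nu]$ contributes $1$ to $N_0(V,\kappa)$ and $M_\ell$ to $N(V,\kappa)$, where $M_\ell$ is the dimension of the space of spherical harmonics of degree at most $\ell$. Those $\tau_n$ that are at most $\nu$ contribute nothing. We claim that
\[
M_\ell \leqslant \frac{1}{3} + \frac{2}{3} \left( \frac{\ell + \nu}{\nu} \right)^{d-1}.
\]
For $d = 3$ this reads $3(\ell + 1)^2 \leqslant 1 + 2(2\ell + 1)^2$. For $d = 4$ and $k = \ell + 1$, we have $M_\ell = k(k+1)(2k+1)/6$, and the claim reads $(k-1)(2k^2 - k - 2) \geqslant 0$. Both hold. Thus
\[
N(V,\kappa) \leqslant \frac{1}{3} N_0(V,\kappa) + \frac{2}{3} L_* \int_{\rl^d} (V - \kappa^2)_+^q \, \rd x.
\]
Now integrate, and use $\int_0^\infty (V - \kappa^2)_+^q \, \rd(\kappa^{2\gamma}) \leqslant V^p$.
\end{proof}

\bigskip

\section{Spherically symmetric bound states}
\label{sec:swave}

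In this section $d \in \{ 3, 4 \}$, and all functions are spherically symmetric. We write $\rd\mu \coloneqq r^{d-1} \rd r$ and
\[
Q_\kappa^V(u) \coloneqq \int_0^\infty \left( u'^2 + (\kappa^2 - V) u^2 \right) \rd\mu,
\]
so $N_0(V,\kappa)$ is the largest dimension of a space on which $Q_\kappa^V$ is negative definite. By Lemma~\ref{lemma:one}, we may assume that $\Lone_{\gamma,d} \geqslant L_*/2$.

\begin{theorem}\label{theorem:swave}
If $\gamma$ is small enough, then $\cS_0(V) \leqslant \cI(V)$ for every admissible $V$.
\end{theorem}

We remove the innermost well of a supposed counterexample; removal of wells is also central in \cite{FI}. The higher states are repelled by this well as if it were a hard sphere, so some of the surrounding potential can be removed along with it. We show that in fact all of it can be removed.

\medskip

\subsection{Irreducible counterexamples}

\begin{definition}\label{definition:irreducible}
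An admissible $V$ is an \emph{irreducible counterexample} if $\kappa_1(V) = 1$, $\cS_0(V) > \cI(V)$, and the following holds for every interval $I \subseteq (0,\infty)$ and every integer $j \geqslant 1$: if
\begin{equation}
\forall \kappa > 0: \quad N_0(V,\kappa) \leqslant N_0(V \one_{I^c},\kappa) + j, \label{eq:shift}
\end{equation}
then $\cI(V \one_I) < j$.
\end{definition}

\begin{lemma}\label{lemma:irreducible}
If $\cS_0(V_0) > \cI(V_0)$ for some admissible $V_0$, then there is an irreducible counterexample with the same $\gamma$.
\end{lemma}

\begin{proof}
Let $\delta \coloneqq \cS_0(V_0) - \cI(V_0)$ and $n \coloneqq N_0(V_0,0)$. Let $\cV$ be the set of admissible $V \leqslant V_0$ with $\cS_0(V) - \cI(V) \geqslant \delta$. Every $V \in \cV$ has $\kappa_1(V)^{2\gamma} \geqslant \delta/n$. Choose $V \in \cV$ with $\cI(V) < \inf_{\cV} \cI + \delta/n$.

If \eqref{eq:shift} holds, then integrating it over $0 < \kappa < \kappa_1(V)$ gives $\cS_0(V) \leqslant \cS_0(V \one_{I^c}) + j \kappa_1(V)^{2\gamma}$. If we also had $\cI(V \one_I) \geqslant j \kappa_1(V)^{2\gamma}$, then $V \one_{I^c}$ would belong to $\cV$ and satisfy $\cI(V \one_{I^c}) < \inf_{\cV} \cI$. Hence $\cI(V \one_I) < j \kappa_1(V)^{2\gamma}$. A dilation now makes $\kappa_1(V) = 1$.
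\end{proof}

\smallskip

For the rest of the section, $V$ is an irreducible counterexample. By \eqref{eq:Keller}, we have $N_0(V,0) \geqslant 2$. Let $r_1$ be the first zero of the regular solution of $-\Delta \varphi = V \varphi$, and let
\[
a(\rho) \coloneqq \kappa_1 \left( V \one_{(0,\rho)} \right).
\]
The function $a$ is nondecreasing and at most $1$.

\begin{lemma}\label{lemma:far}
There is a constant $K$, depending only on $d$, such that $r_1 \leqslant K$ and
\begin{equation}
\forall u \in H^1: \quad \int_K^\infty V u^2 \, \rd\mu \leqslant \frac{1}{36} \int_0^\infty \left( u'^2 + u^2 \right) \rd\mu. \label{eq:far}
\end{equation}
Moreover, $1 - a(\rho)^2 \leqslant C e^{-\rho}$ for all $\rho > 0$.
\end{lemma}

\begin{proof}
Let $I = (s, s+1)$ with $s \geqslant 1$, and suppose that $v \coloneqq \int_I V \, \rd r > 0$. Divide $I$ into $n = \lceil 2^{d-1} v \rceil$ subintervals, on each of which $\int V \, \rd r \leqslant 2^{1-d}$. The density of $\mu$ varies by a factor of at most $2^{d-1}$ on $I$. So, if $u$ vanishes at all $n + 1$ endpoints, the Cauchy--Schwarz inequality gives $\int_I V u^2 \, \rd\mu \leqslant \int_I u'^2 \, \rd\mu$, and hence
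\[
Q_\kappa^V(u) \geqslant Q_\kappa^{V \one_{I^c}}(u \one_{I^c}).
\]
Thus \eqref{eq:shift} holds with $j = n + 1$. Irreducibility and Jensen's inequality yield $s^{d-1} v^p \leqslant C(1 + v)$. Since $p \geqslant 3/2$, we get $v \leqslant C$. Since $p \leqslant d - 1$, we then get $v \leqslant C/s$. Summing \eqref{eq:sup} over unit intervals, we find that \eqref{eq:far} holds for every $K \geqslant K_0$, where $K_0$ depends only on $d$.

Let $u$ be the ground state, normalized in $L^2(\mu)$. For bounded Lipschitz functions $\zeta$, the eigenvalue equation gives
\begin{equation}
Q_1^V(\zeta u) = \int_0^\infty \zeta'^2 u^2 \, \rd\mu. \label{eq:agmon}
\end{equation}
Take $\zeta = \min \{ (r - K_0)_+, 1 \} \, e^{\min \{ r, k \}/2}$ with $k \geqslant K_0 + 1$. By \eqref{eq:far} and \eqref{eq:agmon},
\[
\frac{35}{36} \int_0^\infty \left( (\zeta u)'^2 + (\zeta u)^2 \right) \rd\mu \leqslant C + \frac{1}{4} \int_0^\infty (\zeta u)^2 \, \rd\mu.
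\]
So the left side is at most $C$. We use \eqref{eq:far} again and let $k \to \infty$ to get
\[
\forall \rho \geqslant K_0 + 1: \quad \int_\rho^\infty (1 + V) u^2 \, \rd\mu \leqslant C e^{-\rho}.
\]
With $u$ as a trial function for $V \one_{(0,\rho)}$, this gives $1 - a(\rho)^2 \leqslant C e^{-\rho}$. For $\rho < K_0 + 1$, the same bound holds after increasing $C$.

Finally, take $\zeta = \min \{ (\rho + 1 - r)_+, 1 \}$ in \eqref{eq:agmon}. Then $Q_0^V(\zeta u) \leqslant -1 + C e^{-\rho}$, which is negative for some $\rho \geqslant K_0 + 1$ depending only on $d$. By Sturm comparison $r_1 \leqslant \rho + 1$, and we let $K \coloneqq \rho + 1$.
\end{proof}

\medskip

\subsection{Removing the innermost well}

For $R \geqslant r_1$ and $\kappa \geqslant 0$, define
\[
\sigma(R,\kappa) \coloneqq r_1^{2-d} \int_{r_1}^R V e^{2\kappa r} \, \rd\mu.
\]
This function is continuous and nondecreasing in both variables, and $\sigma(r_1,\kappa) = 0$.

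\begin{lemma}\label{lemma:hard}
If $\sigma(R,\kappa) \leqslant 1$, then
\begin{equation}
N_0(V,\kappa) \leqslant N_0 \left( V \one_{(R,\infty)}, \kappa \right) + 1. \label{eq:removable}
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be the spherical mean of $e^{\kappa x_1}$. It solves $\Delta h = \kappa^2 h$, and $1 \leqslant h \leqslant e^{\kappa r}$. Let $u \in H^1$ satisfy $u(r_1) = 0$, and write $u = hv$. Define $\widetilde{u}$ to be $v(R) h$ on $(0,R)$ and $u$ on $(R,\infty)$.

The lowest Dirichlet eigenvalue of $-\Delta - V$ on the ball of radius $r_1$ is zero, so the interval $(0,r_1)$ makes a nonnegative contribution to $Q_\kappa^V(u)$. Integration by parts gives
\begin{align*}
\int_{r_1}^R \left( u'^2 + \kappa^2 u^2 \right) \rd\mu &= \int_{r_1}^R h^2 v'^2 \, \rd\mu + R^{d-1} h(R) h'(R) v(R)^2 \\
&= \int_{r_1}^R h^2 v'^2 \, \rd\mu + \int_0^R \left( \widetilde{u}'^2 + \kappa^2 \widetilde{u}^2 \right) \rd\mu.
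\end{align*}
Since $v(r_1) = 0$, the Cauchy--Schwarz inequality gives $v^2 \leqslant r_1^{2-d} \int_{r_1}^R v'^2 \, \rd\mu$ on $(r_1,R)$. Hence
\[
\int_{r_1}^R V u^2 \, \rd\mu \leqslant \sigma(R,\kappa) \int_{r_1}^R v'^2 \, \rd\mu \leqslant \int_{r_1}^R h^2 v'^2 \, \rd\mu.
\]
Therefore $Q_\kappa^V(u) \geqslant Q_\kappa^{V \one_{(R,\infty)}}(\widetilde{u})$. The map $u \mapsto \widetilde{u}$ is linear and is defined on a subspace of codimension one, so \eqref{eq:removable} follows.
\end{proof}

\begin{definition}
A radius $R \geqslant r_1$ is \emph{removable} if \eqref{eq:removable} holds for all $\kappa > 0$.
\end{definition}

By irreducibility, $\cI(V \one_{(0,R)}) < 1$ for every removable $R$. By Lemma~\ref{lemma:hard}, $r_1$ is removable. We use this to show that $r_1$ cannot be very small.

\begin{lemma}\label{lemma:core}
We have $r_1^{2-d} \leqslant C \Lambda$ and $a(r_1)^{-2} \leqslant C \Lambda$.
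\end{lemma}

\begin{proof}
Let $V_1 \coloneqq V \one_{(0,r_1)}$. Restrict the regular solution $\varphi$ to $(0,r_1)$, extend it by zero, and normalize it by $-r_1^{d-1} \varphi'(r_1) = 1$. The function $-r^{d-1} \varphi'(r) = \int_0^r V \varphi \, \rd\mu$ increases from $0$ to $1$ on $(0,r_1)$. Thus
\[
0 \leqslant \varphi \leqslant r^{2-d}, \quad \int V_1 \varphi \, \rd\mu = 1, \quad \mbox{and} \quad \int \varphi'^2 \, \rd\mu = \int V_1 \varphi^2 \, \rd\mu.
\]
Since $\cI(V_1) < 1$, inequality \eqref{eq:Keller} gives $\kappa_1((1 + \gamma) V_1)^2 \leqslant (1 + \gamma)^{p/\gamma} \leqslant e^p$. We use $\varphi$ as a trial function for $(1 + \gamma) V_1$ and apply Hardy's inequality to get
\[
\gamma \nu^2 \int r^{-2} \varphi^2 \, \rd\mu \leqslant \gamma \int \varphi'^2 \, \rd\mu \leqslant e^p \int \varphi^2 \, \rd\mu.
\]
Hence, for $r_0 = c \sqrt{\gamma}$ with a suitable $c$, at most half of $\int \varphi^2 \, \rd\mu$ comes from $(0,r_0)$. In particular $r_0 < r_1$. As $d \leqslant 4$ and $r_1 \leqslant K$,
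\[
\int \varphi^2 \, \rd\mu \leqslant 2 \int_{r_0}^{r_1} r^{3-d} \, \rd r \leqslant C \Lambda.
\]

Now let $\eta \coloneqq \min \{ (2 - r/r_1)_+, 1 \}$ and $\psi \coloneqq \varphi + s r_1^{2-d} \eta$, where $0 < s \leqslant 1$. Then
\[
Q_0^{V_1}(\psi) \leqslant (C s^2 - 2s) r_1^{2-d} \quad \mbox{and} \quad \int \psi^2 \, \rd\mu \leqslant C \Lambda + C r_1^{4-d} \leqslant C \Lambda.
\]
For a small constant $s$, this gives $a(r_1)^2 \geqslant c r_1^{2-d}/\Lambda$. The two claims follow from $a(r_1) \leqslant 1$ and $r_1 \leqslant K$, respectively.
\end{proof}

\begin{lemma}\label{lemma:tail}
If $R$ is removable, then $\sigma \left( R, \frac{1}{6} \right) \leqslant \epsilon_\gamma \coloneqq C \Lambda (\gamma \Lambda)^{2/5}$.
\end{lemma}

\begin{proof}
Let $r_1 \leqslant \rho \leqslant R$. We have $\cI(V \one_{(0,R)}) < 1$, and $\cI(V \one_{(0,\rho)}) \geqslant a(\rho)^{2\gamma}$ by \eqref{eq:Keller}. With Lemmas~\ref{lemma:far} and~\ref{lemma:core}, we get
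\[
\cI \left( V \one_{(\rho,R)} \right) \leqslant 1 - a(\rho)^{2\gamma} \leqslant \gamma \log \frac{1}{a(\rho)^2} \leqslant \gamma \frac{1 - a(\rho)^2}{a(r_1)^2} \leqslant C \gamma \Lambda e^{-\rho}.
\]
Since $1/p \geqslant 2/5$ and $\gamma \Lambda e^{-\rho} \leqslant 1$, H\"older's inequality gives
\[
\int_\rho^{\min \{ \rho + 1, R \}} V e^{r/3} \, \rd\mu \leqslant C (\gamma \Lambda)^{2/5} (1 + \rho)^{d-1} e^{-\rho/15}.
\]
Sum this over $\rho = r_1, r_1 + 1, \ldots$, and use $r_1^{2-d} \leqslant C \Lambda$.
\end{proof}

\smallskip

\begin{proof}[Proof of Theorem~\ref{theorem:swave}]
Take $\gamma$ so small that $e^{2K} \epsilon_\gamma < 1$. By Lemma~\ref{lemma:irreducible}, it is enough to show that there is no irreducible counterexample $V$.

Suppose that $R \in [r_1,K]$ and $\sigma(R,1) \leqslant 1$. Then \eqref{eq:removable} holds for $\kappa \leqslant 1$ by Lemma~\ref{lemma:hard}, and for $\kappa \geqslant 1$ because its left side vanishes. So $R$ is removable, and Lemma~\ref{lemma:tail} gives $\sigma(R,1) \leqslant e^{2K} \epsilon_\gamma < 1$. Thus $\sigma(\cdot,1)$ does not take the value $1$ on $[r_1,K]$, and by continuity $\sigma(K,1) < 1$. Lemma~\ref{lemma:hard} and \eqref{eq:far} now give
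\[
N_0 \left( V, \tfrac{1}{6} \right) \leqslant N_0 \left( V \one_{(K,\infty)}, \tfrac{1}{6} \right) + 1 = 1.
\]
So \eqref{eq:removable} holds for every $R$ when $\kappa \geqslant \frac{1}{6}$. Consequently, every $R \geqslant r_1$ with $\sigma(R,\frac{1}{6}) \leqslant 1$ is removable, and thus satisfies $\sigma(R,\frac{1}{6}) \leqslant \epsilon_\gamma < 1$. By continuity, $\sigma(R,\frac{1}{6}) < 1$ for all $R \geqslant r_1$.

Finally, we apply Lemma~\ref{lemma:hard} with $\kappa = 0$ and with $R$ beyond the support of $V$. This gives $N_0(V,0) \leqslant 1$, a contradiction.
\end{proof}

\bigskip

\section{Bound states with angular momentum}
\label{sec:higher}

In this section $d \in \{ 3, 4 \}$, and we work with the profile $W$. We show that a potential which binds a state with $\ell \geqslant 1$ is inefficient on some interval, and that this inefficiency pays for cutting the interval out.

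\medskip

\subsection{The local deficit}

The Pr\"ufer angle $\vartheta$ of a solution of $f'' = (\nu^2 - W) f$, defined by $\cot \vartheta = f'/f$, satisfies
\begin{equation}
\vartheta' = \cos^2 \vartheta + (W - \nu^2) \sin^2 \vartheta. \label{eq:Pruefer}
\end{equation}
Where $W = 0$, its equilibria are $\pm \vartheta_0 + \pi \Z$, with $\vartheta_0 \in (0, \frac{\pi}{2})$ and $\cot \vartheta_0 = \nu$. Let
\[
\omega(\vartheta) \coloneqq \frac{q}{q-1} \left( \nu^2 - \cot^2 \vartheta \right)_+ \quad \mbox{and} \quad \Theta(\vartheta) \coloneqq \frac{q}{b} \int_0^\vartheta \frac{\omega(\alpha)^{q-1}}{\sin^2 \alpha} \, \rd\alpha,
\]
where $\omega$ and the integrand are zero near $\pi \Z$. Both functions are Lipschitz, $0 \leqslant \omega \leqslant w$, and $\Theta$ is nondecreasing. The substitution $\cot \alpha = -\nu \tanh s$ shows that $\Theta(\vartheta + \pi) = \Theta(\vartheta) + 1$, so $\Theta(n\pi \pm \vartheta_0) = n$ for all $n \in \Z$.

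Let $P_y(x) \coloneqq q y^{q-1} x - (q-1) y^q$ be the tangent line to $x^q$ at $y$. Along solutions of \eqref{eq:Pruefer} we have, almost everywhere,
\begin{equation}
b \frac{\rd}{\rd t} \Theta(\vartheta) = P_{\omega(\vartheta)}(W) \leqslant W^q. \label{eq:tangent}
\end{equation}
This is a local form of the sharp bound of \cite{GMGT} on the number of spherically symmetric bound states.

\begin{definition}
For a bounded interval $I$, let $A(I)$ be the largest increment of $\Theta(\vartheta)$ across $I$ among the solutions of \eqref{eq:Pruefer}. Let
\[
m(I) \coloneqq \frac{1}{b} \int_I W^p \, \rd t, \quad D(I) \coloneqq m(I) - A(I), \quad X(I) \coloneqq \int_I \left( W - w - \tfrac{1}{2} \right)_+^p \rd t.
\]
We call $m(I)$ the \emph{mass} and $D(I)$ the \emph{deficit} of $I$.
\end{definition}

The function $A$ is subadditive under subdivision of intervals. It is nonnegative, as a solution that starts at $0$ stays nonnegative. Since $x^q \leqslant x^p + \gamma$ for all $x \geqslant 0$ and $b > 1$, equation \eqref{eq:tangent} gives
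\begin{equation}
A(I) \leqslant \frac{1}{b} \int_I W^q \, \rd t \leqslant m(I) + \gamma |I| \quad \mbox{and} \quad A(I) \leqslant C \int_I W \, \rd t. \label{eq:A}
\end{equation}

\begin{lemma}\label{lemma:deficit}
Let $V$ be admissible.
\begin{enumerate}
\item If $W$ vanishes outside the interval $I$, then $N_0(V,0) \leqslant A(I)$.
\item If $V$ has a bound state with $\ell \geqslant 1$, then $X([n,n+1]) \geqslant \frac{1}{6}$ for some $n \in \Z$.
\item There is a constant $c_1 > 0$ such that $D(I) \geqslant c_1 X(I) - \gamma |I|$ for every $I$.
\item For every $T \geqslant 1$, there is $\delta_T > 0$, depending only on $d$ and $T$, with the following property. If $\gamma$ is small in terms of $T$, $|I| = T^2$, and $m(I) \geqslant 3$, then $D(I) \geqslant \delta_T m(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) To the left of $I$, the regular solution is $f = e^{\nu t}$, so $\vartheta = \vartheta_0$ there. Zeros of $f$ are upward crossings of $\pi \Z$ by $\vartheta$. If there are $n \geqslant 1$ zeros, then $\vartheta$ reaches $n\pi$. Since $n\pi - \vartheta_0$ is an equilibrium to the right of $I$, we must have $\vartheta > n\pi - \vartheta_0$ at the right endpoint of $I$. Thus $A(I) \geqslant n$.

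\smallskip

(2) Suppose that $\int_n^{n+1} (W - w - \frac{1}{2})_+ \, \rd t \leqslant \frac{1}{2}$ for all $n$. Then \eqref{eq:sup}, with $\epsilon = 1$, gives
\[
\int_\rl W f^2 \, \rd t \leqslant \frac{1}{2} \int_\rl f'^2 \, \rd t + \left( w + \frac{3}{2} \right) \int_\rl f^2 \, \rd t.
\]
As $w + \frac{3}{2} \leqslant (1 + \nu)^2$, the form \eqref{eq:cylinder} is then nonnegative for $\ell \geqslant 1$, contrary to the hypothesis. So one of the integrals exceeds $\frac{1}{2}$, and for that $n$ Jensen's inequality gives $X([n,n+1]) \geqslant 2^{-p} \geqslant \frac{1}{6}$.

\smallskip

(3) If $x \geqslant w + \frac{1}{2}$ and $0 \leqslant y \leqslant w$, then $x > 1$ and
\[
P_y(x) \leqslant P_w(x) \leqslant (1 - c) x^q \leqslant (1 - c) x^p.
\]
For all other $x \geqslant 0$, we have $P_y(x) \leqslant x^p + \gamma$. Insert these bounds in \eqref{eq:tangent} and integrate.

\smallskip

(4) Let $m_0 \coloneqq b^{-1} \int_I W^q \, \rd t$. We first show that there is $\delta \in (0,1)$, depending only on $d$ and $T$, such that $m_0 \geqslant 2$ implies $A(I) \leqslant (1 - \delta) m_0$. This statement does not involve $\gamma$.

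If it fails, then there are profiles $W_n$ on $I = [0,T^2]$ with $m_0 \geqslant 2$ and $A(I)/m_0 \to 1$. Let $\vartheta_n$ be solutions that realize $A(I)$. By \eqref{eq:A} and H\"older's inequality, $A(I) \leqslant C T^2 m_0^{1/q}$, so $m_0$ stays bounded. Hence, by \eqref{eq:tangent},
\[
\int_I \left( W_n^q - P_{\omega(\vartheta_n)}(W_n) \right) \rd t \to 0.
\]
The function $x^q$ is strictly convex and superlinear. So for every $\epsilon > 0$ there is $C_\epsilon$ such that $|x - y| \leqslant \epsilon + C_\epsilon (x^q - P_y(x))$ for all $x \geqslant 0$ and $0 \leqslant y \leqslant w$. Thus $W_n - \omega(\vartheta_n) \to 0$ in $L^1(I)$. By Gr\"onwall's inequality, $\vartheta_n - \alpha_n \to 0$ uniformly on $I$, where $\alpha_n$ has the same initial value as $\vartheta_n$ and solves
\[
\alpha' = \cos^2 \alpha + \left( \omega(\alpha) - \nu^2 \right) \sin^2 \alpha.
\]
The points $\vartheta_0 + \pi \Z$ are equilibria of this equation, so $\Theta(\alpha_n)$ increases by at most $1$. Hence $\limsup A(I) \leqslant 1$, which contradicts $m_0 \geqslant 2$ and $A(I)/m_0 \to 1$.

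Now let $m(I) \geqslant 3$ and $\gamma T^2 \leqslant \delta$. If $m_0 < 2$, then $A(I) \leqslant 2 \leqslant \frac{2}{3} m(I)$. Otherwise, \eqref{eq:A} gives $A(I) \leqslant (1 - \delta)(m(I) + \delta) \leqslant (1 - \frac{2}{3} \delta) m(I)$. So $\delta_T = \delta/3$ works.
\end{proof}

\medskip

\subsection{Cutting the potential}

\begin{proposition}\label{proposition:cut}
There is $c_0 > 0$ such that the following holds for all small enough $\gamma$. If $V$ is admissible and has a bound state with $\ell \geqslant 1$, then there is an admissible $V'$ such that
\[
\cS(V) - \cI(V) \leqslant \cS(V') - \cI(V'),
\]
and the total mass $m(\rl)$ of $V'$ is smaller than that of $V$ by at least $c_0$.
\end{proposition}

\begin{proof}
Let $T$ be a positive integer, which will be fixed in terms of $d$ alone, and let $\gamma$ be small in terms of $T$. Constants $C_T$ may depend on $T$, while constants $C$ may not.

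Let us first choose where to cut. Divide $\rl$ into the blocks $B_k \coloneqq [kT^2, (k+1)T^2]$. After a dilation, we may assume that $X(B_k)$ is largest at $k = 0$. By parts (2) and (3) of Lemma~\ref{lemma:deficit},
\[
D(B_0) \geqslant \tfrac{1}{2} c_1 X(B_0) \geqslant c_2 \coloneqq \tfrac{1}{12} c_1.
\]
Consequently,
\begin{equation}
\forall k \in \Z: \quad m(B_k) \leqslant C \left( T^2 + X(B_0) \right) \leqslant C_T D(B_0). \label{eq:blocks}
\end{equation}
Put $G_k \coloneqq D(B_0) + \ldots + D(B_k)$, and let $k_+$ be the first $k \geqslant 1$ with $m(B_k) \leqslant \max \{ 3, G_{k-1} \}$. It exists because $W$ has compact support. For $1 \leqslant k < k_+$, part (4) of Lemma~\ref{lemma:deficit} gives $D(B_k) \geqslant \delta_T m(B_k) \geqslant \delta_T G_{k-1}$. For these $k$ we thus have
\[
(1 + \delta_T)^{k-1} D(B_0) \leqslant G_{k-1} < m(B_k) \leqslant C_T D(B_0),
\]
and hence $k_+ \leqslant C_T$. Define $k_- \leqslant -1$ in the same way, moving to the left, and let
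\[
G \coloneqq \sum_{k_- < k < k_+} D(B_k).
\]
Every term of this sum is positive. Hence $G \geqslant D(B_0) \geqslant c_2$ and $m(B_{k_\pm}) \leqslant 3 + G \leqslant CG$. A block consists of $T$ intervals of length $T$, so we can choose intervals $Z_\pm \subseteq B_{k_\pm}$ of length $T$ with $m(Z_\pm) \leqslant CG/T$.

Let $Z \coloneqq Z_- \cup Z_+$, let $J_0$ be the interval between $Z_-$ and $Z_+$, and let $J \coloneqq J_0 \cup Z$ and $M \coloneqq m(J_0)$. Using $A \geqslant 0$ and \eqref{eq:blocks}, we have
\begin{equation}
J \subseteq [-C_T, C_T] \quad \mbox{and} \quad G \leqslant M \leqslant C_T G. \label{eq:window}
\end{equation}

\smallskip

Next, we cut. Let $\chi_1$ be $1$ on $J_0$, $0$ outside $J$, and a quarter period of a sine on each of $Z_\pm$. Let $\chi_2 \coloneqq (1 - \chi_1^2)^{1/2}$, so that
\[
U \coloneqq \chi_1'^2 + \chi_2'^2 = \left( \frac{\pi}{2T} \right)^2 \one_Z.
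\]
Let $V_1$ and $V'$ be the admissible potentials with profiles $W_1 \coloneqq (W + U) \one_J$ and $(W + U) \one_{\rl \setminus J_0}$. Regard $\chi_1$ and $\chi_2$ as functions of $t = \log |x|$. By the IMS localization formula \cite[Theorem~3.2]{CFKS}, the form of $-\Delta - V + \kappa^2$ at $u$ is the sum of the form of $-\Delta - V_1 + \kappa^2$ at $\chi_1 u$ and that of $-\Delta - V' + \kappa^2$ at $\chi_2 u$. Hence $N(V,\kappa) \leqslant N(V_1,\kappa) + N(V',\kappa)$ for all $\kappa$, and
\begin{equation}
\cS(V) \leqslant \cS(V_1) + \cS(V'). \label{eq:IMS}
\end{equation}
Since $p \geqslant 3/2$ and $G \geqslant c_2$,
\[
z \coloneqq \frac{1}{b} \int_Z (W + U)^p \, \rd t \leqslant C \left( \frac{G}{T} + \frac{1}{T^2} \right) \leqslant \frac{CG}{T}.
\]
We now fix $T$ so that $z \leqslant G/12$. The total mass of $V'$ is smaller than that of $V$ by at least $M - z \geqslant c_2/2 \eqqcolon c_0$.

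\smallskip

By \eqref{eq:IMS}, it remains to show that $\cS(V_1) \leqslant \cI(V) - \cI(V')$. Below, $o(1)$ denotes a quantity that tends to zero with $\gamma$, uniformly in $V$. By \eqref{eq:window}, we have $e^{-2\gamma t} = 1 + o(1)$ on $J$. So \eqref{eq:cost}, \eqref{eq:window}, and Lemma~\ref{lemma:one} give
\begin{align}
\cI(V) - \cI(V') &\geqslant M - z - o(1) G, \label{eq:saving} \\
L_* \int_{\rl^d} V_1^p \, \rd x &\leqslant M + z + o(1) G. \label{eq:cost1}
\end{align}

We apply part (1) of Lemma~\ref{lemma:deficit} to $V_1$. Split $J$ into the blocks $B_k$ with $k_- < k < k_+$, on which $W_1 = W$, and two end intervals, on which we use \eqref{eq:A}. This gives
\[
N_0(V_1,0) \leqslant M + z - G + \gamma |J|.
\]
By H\"older's inequality, \eqref{eq:window}, and $G \geqslant c_2$, we have $\int W_1 \, \rd t \leqslant C_T G^{2/3}$. The second bound in \eqref{eq:A} therefore also gives $N_0(V_1,0) \leqslant C_T G^{2/3}$. Moreover, \eqref{eq:sup} on $J$, with $\epsilon^{-1} = \int W_1 \, \rd t$, yields
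\[
\int_\rl W_1 f^2 \, \rd t \leqslant \int_\rl f'^2 \, \rd t + C_T G^{4/3} \int_\rl e^{2t} f^2 \, \rd t.
\]
By \eqref{eq:cylinder}, this means that $\kappa_1(V_1) \leqslant C_T G^{2/3}$. So there is a number $y = C_T G^{2/3} \geqslant 1$ that bounds both $N_0(V_1,0)$ and $\kappa_1(V_1)$. Since $\gamma \leqslant 1/8$,
\[
\cS_0(V_1) - N_0(V_1,0) \leqslant y \left( y^{2\gamma} - 1 \right) \leqslant 2\gamma y^{5/4} \log y \leqslant 8 \gamma y^{3/2} = o(1) G.
\]
Thus $\cS_0(V_1) \leqslant M + z - G + o(1) G$. Together with Lemma~\ref{lemma:sectors} and \eqref{eq:cost1}, this gives
\[
\cS(V_1) \leqslant M + z - \frac{G}{3} + o(1) G \leqslant M - z - \frac{G}{6} + o(1) G.
\]
For small $\gamma$, this is less than the right side of \eqref{eq:saving}, which completes the proof.
\end{proof}

\bigskip

\section{The sharp constants}
\label{sec:constants}

\subsection{Dimensions three and four}

\begin{theorem}[Sharp Lieb--Thirring inequality for spherically symmetric potentials]
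\label{theorem:main}
There is $\gamma_0 > 0$ with the following property. If $d \in \{ 3, 4 \}$, $0 < \gamma \leqslant \gamma_0$, and $0 \leqslant V \in L^{\gamma + d/2}(\rl^d)$ is spherically symmetric, then
\[
\sum_j \kappa_j(V)^{2\gamma} \leqslant \Lone_{\gamma,d} \int_{\rl^d} V^{\gamma + d/2} \, \rd x.
\]
The constant is sharp, that is, $\Lrad_{\gamma,d} = \Lone_{\gamma,d}$.
\end{theorem}

\begin{proof}
Let $V$ be admissible, and apply Proposition~\ref{proposition:cut} repeatedly. The total mass is finite and drops by at least $c_0$ at each step. So after finitely many steps we reach an admissible $V'$ all of whose bound states have $\ell = 0$. By Theorem~\ref{theorem:swave},
\[
\cS(V) - \cI(V) \leqslant \cS(V') - \cI(V') = \cS_0(V') - \cI(V') \leqslant 0.
\]
For general $V$, the admissible potentials $V_n \coloneqq \min \{ V, n \} \one_{\{ 1/n < r < n \}}$ increase to $V$. By the min-max principle, $\kappa_j(V_n)$ increases to $\kappa_j(V)$ for each $j$, and the inequality follows by monotone convergence.

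Symmetric decreasing rearrangement preserves $\int V^p$ and does not decrease $\kappa_1(V)$. Hence $\Lrad_{\gamma,d} \geqslant \Lone_{\gamma,d}$, and the constant is sharp.
\end{proof}

\smallskip

Combining Theorem~\ref{theorem:main} with \eqref{eq:FGL}, we obtain the following.

\begin{corollary}\label{corollary:breaking}
If $0 < \gamma \leqslant \gamma_0$, then $\Lrad_{\gamma,4} < L_{\gamma,4}$. In particular, no optimizing sequence for \eqref{eq:LT} on $\rl^4$ consists of spherically symmetric potentials.
\end{corollary}

\medskip

\subsection{Dimensions six and higher}

We now use one of the potentials of \cite{GGM}. For $d \geqslant 7$, it already beats the one-bound-state constant at $\gamma = 0$, as observed there. For $d = 6$, it ties with that constant at $\gamma = 0$, and the term of order $\gamma \log(1/\gamma)$ decides.

\begin{theorem}\label{theorem:high}
If $d \geqslant 6$, then $\Lrad_{\gamma,d} > \Lone_{\gamma,d}$ for all sufficiently small $\gamma > 0$.
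\end{theorem}

\begin{proof}
Let $V_\sharp \coloneqq \frac{d+2}{d-2} V_*$ and $V \coloneqq (1 + \gamma) V_\sharp$. The $d + 1$ functions $\partial_1 u_0, \ldots, \partial_d u_0$, and $x \cdot \nabla u_0 + \nu u_0$ solve $-\Delta u = V_\sharp u$, while $-\Delta u_0 = \frac{d-2}{d+2} V_\sharp u_0$. All $d + 2$ functions lie in $H^1(\rl^d)$ and are linearly independent, and $u_0$ is orthogonal to the others in $L^2(V_\sharp \, \rd x)$. On their span we therefore have
\[
\int \left( |\nabla u|^2 - V u^2 \right) \rd x \leqslant -\gamma \int V_\sharp u^2 \, \rd x \leqslant -c \gamma \int u^2 \, \rd x.
\]
Hence $\kappa_{d+2}(V)^2 \geqslant c\gamma$, and the trial function $u_0$ gives $\kappa_1(V)^2 \geqslant c$. Using Lemma~\ref{lemma:one} for the second line, we get
\begin{align*}
\cS(V) &\geqslant c^\gamma + (d+1)(c\gamma)^\gamma = d + 2 - (d+1) \gamma \Lambda + O(\gamma), \\
\cI(V) &\leqslant \gamma^\gamma L_* \int V^p \, \rd x = \left( \frac{d+2}{d-2} \right)^{d/2} \left( 1 - \gamma \Lambda + O(\gamma) \right).
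\end{align*}
The factor $\left( \frac{d+2}{d-2} \right)^{d/2} = \exp \left( d \operatorname{artanh} \frac{2}{d} \right)$ decreases in $d$ and equals $8$ at $d = 6$. For $d \geqslant 7$ it is less than $d + 2$, and we are done. For $d = 6$, we get $\cS(V) - \cI(V) \geqslant \gamma \Lambda - C\gamma$, which is positive for small $\gamma$.
\end{proof}

\begin{remark}
The restriction $d \leqslant 4$ is essential at two points of our proof of Theorem~\ref{theorem:main}. Lemma~\ref{lemma:sectors} needs the one-bound-state constant to be optimal on the line at the exponent $(d-1)/2$, which is false for $d = 5$. Lemma~\ref{lemma:core} needs $\int r^{3-d} \, \rd r$ to diverge at most logarithmically at the origin. The case $d = 5$ would require a new argument at both points.
\end{remark}

\bigskip

\begin{thebibliography}{99}

\bibitem{AL} M. Aizenman and E. H. Lieb, \emph{On semi-classical bounds for eigenvalues of Schr\"odinger operators}, Phys. Lett. A \textbf{66} (1978), 427--429.

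\bibitem{Aubin} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. \textbf{11} (1976), 573--598.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, \emph{Schr\"odinger operators, with application to quantum mechanics and global geometry}, Springer, 1987.

\bibitem{Frank} R. L. Frank, \emph{The Lieb--Thirring inequalities: Recent results and open problems}, arXiv:2007.09326.

\bibitem{FGL} R. L. Frank, D. Gontier, and M. Lewin, \emph{The nonlinear Schr\"odinger equation for orthonormal functions II. Application to Lieb--Thirring inequalities}, Comm. Math. Phys. \textbf{384} (2021), 1783--1828.

\bibitem{FI} R. L. Frank and P. Ivanisvili, \emph{The sharp Lieb--Thirring inequality in two dimensions at small exponents}, arXiv:2612.36743.

\bibitem{GGKM} C. S. Gardner, J. M. Greene, M. D. Kruskal, and R. M. Miura, \emph{Korteweg--de Vries equation and generalizations. VI. Methods for exact solution}, Comm. Pure Appl. Math. \textbf{27} (1974), 97--133.

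\bibitem{GGM} V. Glaser, H. Grosse, and A. Martin, \emph{Bounds on the number of eigenvalues of the Schr\"odinger operator}, Comm. Math. Phys. \textbf{59} (1978), 197--212.

\bibitem{GMGT} V. Glaser, A. Martin, H. Grosse, and W. Thirring, \emph{A family of optimal conditions for the absence of bound states in a potential}, Studies in Mathematical Physics, Princeton University Press, 1976, 169--194.

\bibitem{HLT} D. Hundertmark, E. H. Lieb, and L. E. Thomas, \emph{A sharp bound for an eigenvalue moment of the one-dimensional Schr\"odinger operator}, Adv. Theor. Math. Phys. \textbf{2} (1998), 719--731.

\bibitem{Keller} J. B. Keller, \emph{Lower bounds and isoperimetric inequalities for eigenvalues of the Schr\"odinger equation}, J. Math. Phys. \textbf{2} (1961), 262--266.

\bibitem{LW} A. Laptev and T. Weidl, \emph{Sharp Lieb--Thirring inequalities in high dimensions}, Acta Math. \textbf{184} (2000), 87--111.

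\bibitem{Levitt} A. Levitt, \emph{Best constants in Lieb--Thirring inequalities: a numerical investigation}, J. Spectr. Theory \textbf{4} (2014), 153--175.

\bibitem{LT} E. H. Lieb and W. E. Thirring, \emph{Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, Studies in Mathematical Physics, Princeton University Press, 1976, 269--303.

\bibitem{OpenAI} OpenAI, \emph{Sharp one-dimensional Lieb--Thirring constants}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{RS} L. Read and M. R. Schulz, \emph{The sharp one-dimensional Lieb--Thirring inequality for the sum of eigenvalues}, arXiv:2609.10478.

\bibitem{Lifting} \emph{Sharp Lieb--Thirring inequalities via compensated dimensional lifting}, preprint (2026), arXiv:2612.37724.

\bibitem{Talenti} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. \textbf{110} (1976), 353--372.

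\end{thebibliography}

\end{document}
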